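# Existence of NC-smooth thickenings of algebraic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov showed that a smooth affine variety has a noncommutative formal thickening which is smooth in the noncommutative sense. For a projective variety there is an infinite sequence of obstructions. We prove that every smooth complex algebraic surface has such a thickening (Theorem 4.1). For most surfaces we reduce the obstructions to one quadratic equation, the vanishing of the Riemann–Roch polynomial on a line bundle with complex exponents (Theorem 4.3). Enriques surfaces are treated with a rank two bundle on $X\times X$ (Theorem 4.4). The case of K3 surfaces (Theorem 4.5) is deduced from that of Enriques surfaces, using the dynamics of the period domain and supersingular reduction.

## 1. Introduction

Our subject is the existence problem for the NC-smooth thickenings of [Kap]. We first recall the definition. The *commutator filtration* $F^dR$ of an associative $\mathbb C$-algebra $R$ consists of the ideals spanned by the expressions involving at least $d$ commutator brackets, nested or not. A finitely generated algebra with $F^{d+1}R=0$ is *$d$-smooth* if it has the lifting property for nilpotent extensions of algebras satisfying $F^{d+1}=0$. An *NC-smooth thickening* of a smooth variety $X$ is a sheaf of algebras
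$$\mathcal O^{NC}=\lim_d\mathcal O^{NC}/F^{d+1},\qquad \mathcal O^{NC}/F^1=\mathcal O_X,$$
such that the sections of $\mathcal O^{NC}/F^{d+1}$ on affine open sets are $d$-smooth. Its completion at a point is an algebra of noncommutative power series.

Cortiñas [Co] showed that such a thickening, when it exists, computes the de Rham cohomology and the periodic cyclic homology of $X$ by means of noncommutative forms. Existence, however, has been known only for special varieties. Kapranov treated affine varieties, curves, flag varieties, products of these, and certain moduli spaces. Polishchuk and Tu [PT] treated varieties with a torsion free connection and compact ball quotients. Orem [Or] reformulated the problem in terms of formal geometry, and Dyer and Polishchuk [DP] constructed algebroid thickenings of moduli spaces. To our knowledge the question was open even for a general quartic or quintic surface in $\mathbb P^3$. We settle it in dimension two:

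> *Every smooth complex algebraic surface has an NC-smooth thickening.*

The obstructions lie in groups $H^2(X,\mathcal G_n)$, $n\ge 2$, where the $\mathcal G_n$ are tensor bundles of exponentially growing rank. The group $H^2(X,\mathcal G_3)$ is nonzero for every projective surface. For a K3 surface infinitely many of the groups are nonzero. The proof has three parts.

First we divide by the square of the commutator ideal. What remains can be constructed from a line bundle on the formal neighborhood of the diagonal, provided one obstruction vanishes. A class $\alpha\in\operatorname{Pic}(X)\otimes\mathbb C$ defines such a line bundle, and the main component of its obstruction is
$$\chi(\alpha)=\chi(\mathcal O_X)+\tfrac12\,\alpha\cdot(\alpha-K).\tag{1}$$
Because complex coefficients are allowed, (1) always has a zero. For surfaces of general type, and for most other non-ruled surfaces, all remaining obstructions vanish.

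Second, on an Enriques surface the same construction can be made on all of $X\times X$. This moves the higher obstructions to the cohomology of the powers $X^{j+1}$, where they vanish by the Künneth formula.

Third, we pass from Enriques surfaces to K3 surfaces. Having a thickening of a given finite order is a constructible condition in families. By Verbitsky's classification of orbits in the period domain, it spreads from the K3 covers of Enriques surfaces to all K3 surfaces of Picard number less than $20$. Any two of the remaining K3 surfaces become isomorphic modulo infinitely many primes, and this settles the last case. This part of the proof is not constructive.

Several ingredients are borrowed. The local model of section 2 and the comparison with the analytic theory come from [PT]. The Serre construction on the diagonal, and its relation to acyclic line bundles, are in [PSP]. Recovering $\chi$ from the class of the diagonal is classical [TT]. Orbit closures were used to propagate a property of K3 surfaces in [KLV].

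Section 2 describes thickenings by atlases, in a form that also makes sense in families and in large characteristic. Section 3 constructs square-zero extensions from the diagonal. The main theorems are stated in section 4 and proved in section 6, after the lemmas of section 5. Throughout, $\Omega$, $\Theta$ and $K$ denote the cotangent, tangent and canonical sheaves of a surface.

## 2. Thickenings in coordinates

### 2.1. Translation invariant tensors

Let $V$ be a free module with basis $e_1,e_2$ and $T=\bigoplus T^n$ its tensor algebra. Let $\tau_i$ be the derivation with $\tau_ie_j=\delta_{ij}$, and put
$$U=\bigoplus U_n=\ker\tau_1\cap\ker\tau_2 .$$
This is a $GL(V)$-stable subalgebra, and $U_1=0$. Set $\rho_i=\sum_k(-1)^ke_i^k\tau_i^k/k!$. Over $\mathbb Z[1/n!]$ the operator $\rho_1\rho_2$ projects $T^{\le n}$ onto $U_{\le n}$. Hence $U_{\le n}$ is a free direct summand, compatible with base change.

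Over $\mathbb C$ the algebra $U$ is generated by the Lie words of length at least two, and $T\cong SV\otimes U$ by the Poincaré–Birkhoff–Witt theorem [PT, §2.3]. The character of $U$ is therefore $(1-s)(1-t)/(1-s-t)$, so that
$$U\cong\bigoplus_{j\ge0}(\Lambda^2V\otimes SV)^{\otimes j}\tag{2}$$
as a graded $GL(V)$-module. For $n\ge2$ there is an equivariant surjection
$$\lambda:U_n\to\Lambda^2V\otimes S^{n-2}V.$$
It kills products of two or more such Lie words and sends $[e_{i_1},\dots[e_{i_{n-2}},[e_1,e_2]]\dots]$ to $e_1\wedge e_2\otimes e_{i_1}\cdots e_{i_{n-2}}$. Its kernel $U'_n$ is isomorphic to the degree $n$ part of the terms with $j\ge2$ in (2).

### 2.2. The local model

Let $X$ be a complex analytic surface, or a smooth separated scheme of relative dimension two over a ring in which $n!$ is invertible. A *chart* is an open set $W$ with functions $x=(x_1,x_2)$ whose differentials are a basis of $\Omega$. Put $D_i=\partial/\partial x_i-\tau_i$ and
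$$\mathcal A^x_n=\{a\in\mathcal O_W\otimes T/T^{>n}:\ D_1a\equiv D_2a\equiv0 \bmod T^{\ge n}\}.$$
This is a sheaf of algebras. It contains $U_{\le n}$ and the Taylor polynomials
$$f^\sharp=\sum_{a,b}\frac{\partial_1^a\partial_2^bf}{a!\,b!}\,e_1^ae_2^b\qquad(f\in\mathcal O_W).$$
In particular $x_i^\sharp=x_i+e_i$. The lowest term of a section of $\mathcal A_n^x$ lies in some $\mathcal O\otimes U_m$. Hence each section is uniquely a sum $\sum f_u^\sharp u$, where $u$ runs over a basis of $U_{\le n}$. Thus $\mathcal A^x_n\to\mathcal A^x_{n-1}$ is onto, with kernel $\mathcal O\otimes U_n$. In characteristic zero we also put $\mathcal A^x=\mathcal A^x_\infty=\lim\mathcal A^x_n$.

Let $y$ be a second chart on $W$, and let $\xi_i\in\mathcal A_n^y(W)$ have constant term $x_i$. Let $\varphi$ be the $\mathcal O$-linear algebra map with $\varphi(e_i)=\xi_i-x_i$. Its linear part is the Jacobian matrix, so it is invertible. Moreover
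$$D^y_j\varphi=\sum_i\frac{\partial x_i}{\partial y_j}\,\varphi D_i^x,$$
because both sides are $\varphi$-derivations which agree on $\mathcal O$ and on $e_1,e_2$. So $\varphi$ restricts to an isomorphism $\mathcal A^x_n\to\mathcal A^y_n$ with $x_i^\sharp\mapsto\xi_i$. We call these maps *substitutions*. They are closed under composition and inversion.

### 2.3. Atlases

An *$n$-atlas* ($1\le n\le\infty$) is a covering by charts $(W_a,x^a)$ together with substitutions $\varphi_{ba}:\mathcal A_n^{x^a}\to\mathcal A_n^{x^b}$ on the intersections, satisfying the cocycle condition. Two atlases are *equivalent* if their union can be completed to an atlas. Atlases can be pulled back along étale maps and along base changes. There is exactly one $1$-atlas up to equivalence. Put
$$\mathcal G_n=\Theta\otimes U_n(\Omega).$$

**2.3.1. Lemma.** *An $(n-1)$-atlas has an obstruction class in $H^2(X,\mathcal G_n)$, which vanishes if and only if the atlas extends, up to equivalence, to an $n$-atlas. In that case $H^1(X,\mathcal G_n)$ acts transitively on the equivalence classes of extensions. These constructions commute with base change and analytification.*

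*Proof.* Substitutions lift locally from order $n-1$ to order $n$. Those which are the identity in order $n-1$ have the form $e_i\mapsto e_i+u_i$ with $u_i\in\mathcal O\otimes U_n$. They form an abelian group, on which conjugation by a substitution acts through its linear part. So they form the sheaf $\mathcal G_n$. The failure of the cocycle condition for lifted substitutions is a Čech $2$-cocycle, and two extensions differ by a $1$-cocycle. ∎

In particular all atlases on an affine or Stein chart are equivalent. We may therefore use a fixed covering by such charts. A sequence of $n$-atlases, each extending the previous one, then defines an $\infty$-atlas.

### 2.4. Comparison with thickenings

Let $X$ be a smooth algebraic surface over $\mathbb C$. By [PT, §§1.2, 2], applied to the flat connection of a chart, $\mathcal A^x$ is an NC-smooth thickening of $W$. Its filtration by degree defines the same topology as the commutator filtration.

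**2.4.1. Lemma.** *Let $(W,x)$ be an affine chart. Let $R$ be the limit of a tower of central square-zero extensions starting from $\mathcal O(W)$, and let $r_i\in R$ lift $x_i$. There is a unique homomorphism $\mathcal A^x(W)\to R$ over $\mathcal O(W)$ with $x_i^\sharp\mapsto r_i$.*

*Proof.* At each stage of the tower a lift exists by NC-smoothness. If $N$ is the kernel of that stage, the lifts form a torsor under $\operatorname{Der}(\mathcal O(W),N)=N^2$ [Kap, 1.2.5]. Exactly one of them has the required values on $x_1^\sharp,x_2^\sharp$. ∎

**2.4.2. Lemma.** *$X$ has an NC-smooth thickening if and only if it has an $\infty$-atlas. If $X$ is projective and $X^{an}$ has an $n$-atlas ($n\le\infty$), then so does $X$.*

*Proof.* An $\infty$-atlas glues the $\mathcal A^x$ to a thickening. Conversely, a thickening is isomorphic to $\mathcal A^x$ on each affine chart [Kap, 1.6.1], and the transition maps are substitutions by 2.4.1. The last assertion follows by induction from 2.3.1 and Serre's GAGA theorem for the $\mathcal G_m$; compare [PT, §1.3]. ∎

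## 3. Square-zero extensions and the diagonal

### 3.1. The Serre construction

Let $X$ be a smooth connected projective surface over $\mathbb C$. Let $P$ be either $X\times X$ or its formal completion $\widehat\Delta$ along the diagonal, and let $\mathcal I\subset\mathcal O_P$ be the ideal of $\Delta$. Consider a line bundle $\mathcal L$ on $P$ with an isomorphism $\mathcal L|_\Delta\cong K$.

The sheaf $\mathcal Ext^i(\mathcal O_\Delta,\mathcal L)$ is $\mathcal O_\Delta$ for $i=2$ and zero otherwise. Hence $\operatorname{Ext}^2(\mathcal O_\Delta,\mathcal L)=\mathbb C$ has a canonical generator $\xi$. Write
$$q(\mathcal L)\in H^2(P,\mathcal L)$$
for the image of $\xi$. If $q(\mathcal L)=0$, then $\xi$ comes from an extension
$$0\to\mathcal L\to\mathcal E\xrightarrow{\ \varepsilon\ }\mathcal I\to0\tag{3}$$
which is locally the Koszul resolution. Thus $\mathcal E$ is locally free of rank two, and $u\wedge v\mapsto\varepsilon(u)v-\varepsilon(v)u$ identifies $\Lambda^2\mathcal E$ with $\mathcal L$.

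### 3.2. The associated algebra

Given (3) and an affine open set $W\subset X$, put
$$\mathcal B(W)=\{(f,u)\in\mathcal O(W)\times\mathcal E(W\times W):\ \varepsilon(u)=f\otimes1-1\otimes f\},$$
$$(f,u)(g,v)=\big(fg,\ (f\otimes1)v+(1\otimes g)u\big).$$
This is an associative algebra, functorial in $W$. It is a square-zero extension of $\mathcal O(W)$ by the bimodule $\mathcal L(W\times W)$. The map $(f,u)\mapsto u$ is a derivation, and
$$[(f,u),(g,v)]=(0,u\wedge v).\tag{4}$$

### 3.3. Complex powers of line bundles

Let $H$ be a line bundle on $X$. The transition functions $g\otimes g^{-1}$ of $H\boxtimes H^{-1}$ are equal to $1$ on $\Delta$. So the binomial series defines $(H\boxtimes H^{-1})^t$ on $\widehat\Delta$ for every $t\in\mathbb C$. For $\alpha=\sum t_iH_i$ we put
$$\mathcal L_\alpha=\bigotimes_i(H_i\boxtimes H_i^{-1})^{t_i}\otimes p_2^*K .$$
This is a line bundle on $\widehat\Delta$ whose restriction to $\Delta$ is $K$.

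## 4. Statement of the main theorems

**4.1. Theorem.** *Every smooth separated algebraic surface over $\mathbb C$ has an NC-smooth thickening.*

Write $Y_l=(X,\mathcal O^{NC}/F^{l+1})$. Corollaries 6.3 and 6.10 of [Co] assume the existence of the $Y_l$. For surfaces they now hold unconditionally.

**4.2. Corollary.** *Every smooth complex surface $X$ has a tower $Y_\infty=\{Y_l\}$ of formally $NC_l$-smooth thickenings, and with the notation of* [Co]
$$H^*_{dR}(X)=\mathbb H^*\big((Y_l)_{\rm Zar},\Omega_{NC_l}\big),\qquad HC^{per}_*(X)=\mathbb H^*\big(X_{\rm Pro\text{-}Zar},\mathfrak X\mathcal O_{Y_\infty}\big).\qquad ∎$$

Theorem 4.1 rests on the following three results.

**4.3. Theorem.** *Let $X$ be a smooth projective surface such that*
$$H^0(X,S^b\Theta\otimes K^{-c})=0\qquad(b,c\ge0,\ b+c>0).\tag{5}$$
*Let $\alpha\in\operatorname{Pic}(X)\otimes\mathbb C$ be a zero of* (1). *Then $q(\mathcal L_\alpha)=0$, and the algebra $\mathcal B$ of* 3.2 *is a quotient of an NC-smooth thickening of $X$.*

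A sheaf is *acyclic* if all of its cohomology, including $H^0$, vanishes.

**4.4. Theorem.** *Let $X$ be a smooth projective surface with $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$ which carries an acyclic line bundle. Then $X$ has an NC-smooth thickening. In particular this holds for every Enriques surface.*

**4.5. Theorem.** *Every complex K3 surface has an analytic $\infty$-atlas. Every projective K3 surface has an NC-smooth thickening.*

## 5. Auxiliary results

**5.1. Lemma.** *The image of $q(\mathcal L_\alpha)$ in $H^2(X,K)=\mathbb C$ is $\pm\chi(\alpha)$.*

*Proof.* The construction can be carried out over $\mathbb C[t_i]$, and it commutes with specialization. So the image is a polynomial in the $t_i$, and we may assume that they are integers. Then $\mathcal L_\alpha$ is the completion of $L\boxtimes(L^{-1}\otimes K)$, where $L=\bigotimes H_i^{t_i}$, and we can compute on $X\times X$.

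By Grothendieck duality the class
$$q\in H^2\big(X\times X,L\boxtimes(L^{-1}\otimes K)\big)=\bigoplus_iH^i(X,L)\otimes H^i(X,L)^*$$
acts as the identity of $H^*(X,L)$. Restricting it to the diagonal and taking the trace gives the supertrace of the identity, up to a sign depending only on conventions. This is $\chi(X,L)$, which equals (1) by Riemann–Roch. ∎

**5.2. Lemma.** *Let $X$ be a smooth projective surface of Kodaira dimension $\ge0$. Assume that $K$ is not torsion, and that $X$ is not a minimal surface with $c_2=0$. Then* (5) *holds.*

*Proof.* Choose $0\neq s\in H^0(K^N)$ with $N>0$. Suppose $0\ne\sigma\in H^0(S^b\Theta\otimes K^{-c})$. Then $\sigma^Ns^c$ is a nonzero section of $S^{bN}\Theta$.

If $b=0$, this section is a constant. So $\sigma$ vanishes nowhere and $K$ is torsion, contrary to hypothesis.

If $b>0$, then $\Theta$ is pseudo-effective. By [JLZ, Theorem 1.3], a non-uniruled smooth projective surface with pseudo-effective tangent bundle is minimal and has $c_2=0$. This is also excluded. ∎

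**5.3. Lemma.** *Let $P=X\times X$ in* 3.2, *and let $W$ be affine. Put $R=\mathcal O(W)$, $E=\mathcal E(W\times W)$ and $M=\mathcal L(W\times W)$. There is an algebra $A$, with an ideal $I$ such that $A/I=R$ and $A/I^2=\mathcal B(W)$, having the following properties.*

1. *For every $R$-bimodule $N$, the Hochschild cohomology group $H^2(A,N)$ is zero, and the derivation $A\to\mathcal B(W)\to E$ induces $\operatorname{Hom}_{R\otimes R}(E,N)\cong\operatorname{Der}(A,N)$.*
2. *Multiplication induces $M^{\otimes_Rj}\cong I^j/I^{j+1}$ for all $j\ge1$.*

*Proof.* Choose a surjection $\Phi\to\mathcal B(W)$, where $\Phi$ is the free algebra on a vector space $Y$. Let $J=\ker(\Phi\to R)$. There is an exact sequence [CQ, §2]
$$0\to J/J^2\to R\otimes Y\otimes R\to\mathcal I(W\times W)\to0 .$$
The derivation $\Phi\to E$ induces a surjection $R\otimes Y\otimes R\to E$ over $\mathcal I(W\times W)$. Its kernel $Q$ lies in $J/J^2$, with quotient $M$. Since $E$ is projective, $Q$ is a direct summand of $R\otimes Y\otimes R$. After adding to $Y$ a sufficiently large set of generators mapping to zero, we may assume that $Q$ is free.

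Lift a basis of $Q$ to elements $q_i\in J$, and put $A=\Phi/(q_i)$ and $I=J/(q_i)$. Then $A/I^2=\mathcal B(W)$. The derivations $A\to N$ are the bimodule maps $R\otimes Y\otimes R\to N$ which kill $Q$. This gives the second half of 1.

Let $A'\to A$ be a square-zero extension with kernel $N$. Lift $\Phi\to A$ to $\psi:\Phi\to A'$. Since $Q$ is a free direct summand, there is a derivation $\delta:\Phi\to N$ with $\delta(q_i)=\psi(q_i)$. Then $\psi-\delta$ splits the extension. This proves 1.

For a left $R$-module $N$, the dual of $\operatorname{Tor}_2^A(R,N)$ is $H^2(A,\operatorname{Hom}_{\mathbb C}(N,R^*))=0$. Hence $\operatorname{Tor}^A_1(I,N)=0$ for all such $N$, and so for every $A$-module killed by a power of $I$. Apply $I\otimes_A-$ to
$$0\to I^j/I^{j+1}\to A/I^{j+1}\to A/I^j\to0 .$$
It follows that $M\otimes_RI^j/I^{j+1}$ injects into $I/I^{j+2}$. Its image is $I^{j+1}/I^{j+2}$, which proves 2. ∎

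The next lemma concerns a family of surfaces $\pi:\mathcal X\to S$ of one of two kinds.

* (a) $S=\operatorname{Spec}\mathfrak o$, where $\mathfrak o$ is noetherian and $n!$ is invertible in $\mathfrak o$, and $\pi$ is smooth and projective. By $s$ we denote a geometric point of $S$.
* (b) $(S,0)$ is a germ of complex manifold with local ring $\mathfrak o$, and $\pi$ is smooth and proper. By $s$ we denote a point sufficiently close to $0$.

In case (b), an atlas *over an $\mathfrak o$-algebra $B$* is an atlas for the space $X_0$ with the sheaf $\mathcal O_{\mathcal X}|_{X_0}\otimes_{\mathfrak o}B$, using charts relative to $S$. Sections 2.2 and 2.3 apply without change. If $B=\mathfrak o[t_1,\dots,t_r]/(g_1,\dots,g_l)$, a *point of $B$ over $s$* is a solution of $g_1(s,t)=\dots=g_l(s,t)=0$.

**5.4. Lemma.** *Assume that $R^i\pi_*\mathcal G_m$ is free for all $i$ and all $2\le m\le n$. Then there are finitely generated $\mathfrak o$-algebras $\mathfrak o=B_1\to B_2\to\dots\to B_n$, and an $m$-atlas over each $B_m$ extending the previous one, with the following property. Every $m$-atlas of a fiber $X_s$ is equivalent to the specialization at a point of $B_m$ over $s$. In particular $X_s$ has an $n$-atlas if and only if $B_n$ has a point over $s$.*

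*Proof.* By flatness and the freeness assumption, the cohomology of $\mathcal G_m$ commutes with tensoring by any $\mathfrak o$-algebra and with passage to fibers. Suppose $B_{m-1}$ has been constructed. In a basis of $R^2\pi_*\mathcal G_m$, the obstruction of its atlas has coordinates $o_1,\dots,o_k\in B_{m-1}$. Over $B'=B_{m-1}/(o_1,\dots,o_k)$ choose an extension to an $m$-atlas. Let $h_1,\dots,h_r$ be a basis of $R^1\pi_*\mathcal G_m$. Put $B_m=B'[t_1,\dots,t_r]$, and modify the extension by $\sum t_ih_i$.

In case (b), the fiber $X_0$ is compact. So the atlas, the cocycles representing the bases, and the identities between them involve only finitely many germs, and they persist for $s$ near $0$.

Consider an $m$-atlas of $X_s$. By induction its truncation comes from a point of $B_{m-1}$. The $o_i$ vanish at that point. By 2.3.1 the given atlas is obtained for suitable values of the $t_i$. ∎

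**5.5. Lemma.** *The following complex surfaces have analytic $\infty$-atlases.*

1. *$\mathbb P^2$, and $\mathbb P(E)$ for a rank two vector bundle $E$ on a curve.*
2. *Minimal projective surfaces of Kodaira dimension $\ge0$ with $c_2=0$.*
3. *The blow-up at a point of a surface which has an analytic $\infty$-atlas.*

*Proof.* 1. On a standard chart $W_a$ of $\mathbb P^2$ or $\mathbb P(E)$, let $c_a$ be the column of homogeneous coordinates, normalized so that one entry is $1$. For $\mathbb P(E)$ use a coordinate on the base curve as first coordinate. For functions $f$ on the base, $f^\sharp$ is then a series in $e_1$ alone, and $f\mapsto f^\sharp$ is multiplicative. Let $g_{ab}$ be the transition matrices of $E$, or the identity matrix for $\mathbb P^2$. Define $\varphi_{ba}$ by
$$f^\sharp\mapsto f^\sharp\quad(f\text{ on the base}),\qquad c_a^\sharp\mapsto g_{ab}^\sharp\,c_b^\sharp\,\mu .$$
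Here $\mu$ is the unit which makes the normalized entry equal to $1$. The matrices act on the left and $\mu$ acts on the right, so the cocycle condition follows from that for the $g_{ab}$.

2. By the classification of surfaces ([Be], [BHPV]; see also [JLZ]), such a surface is abelian or bielliptic, or it has a finite étale cover which is the product of an elliptic curve and a curve of genus $\ge2$.

In the first two cases it is a quotient of $\mathbb C^2$ by affine transformations. We lift $x\mapsto Ax+b$ to $x^\sharp\mapsto Ax^\sharp+b$. In the last case the universal cover is the product of the upper half plane and $\mathbb C$. By Liouville's theorem its automorphisms have the form $(z,w)\mapsto(\gamma(z),a(z)w+b(z))$. We lift them by $w^\sharp\mapsto a^\sharp w^\sharp+b^\sharp$, as in 1. In all cases the lifts are compatible with composition.

3. We may assume that the point lies in only one chart $(W,x)$ of the atlas, and that $x$ embeds $W$ in $\mathbb C^2$ sending the point to $0$. Cover the blow-up of $W$ by the charts $(x_1,u)$ and $(v,x_2)$, where $x_2=x_1u$ and $x_1=x_2v$. Away from the exceptional curve, identify their models with $\mathcal A^x$ by
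$$x_2^\sharp=x_1^\sharp u^\sharp,\qquad\text{respectively}\qquad x_1^\sharp=x_2^\sharp v^\sharp .$$
The resulting transition between the two new charts is $v^\sharp=(u^\sharp)^{-1}$, $x_2^\sharp=x_1^\sharp u^\sharp$. It extends across the exceptional curve. ∎

## 6. Proofs of the main theorems

### 6.1. Proof of Theorem 4.3

Put $\mathcal L=\mathcal L_\alpha$. The $\mathcal I$-adic graded pieces of $\mathcal L$ are the bundles $K\otimes S^a\Omega$. For $a\ge1$ their $H^2$ is dual to $H^0(S^a\Theta)$, which is zero by (5). The groups $H^i(\mathcal L/\mathcal I^N\mathcal L)$ are finite dimensional, so cohomology commutes with the limit over $N$. Hence $H^2(\widehat\Delta,\mathcal L)\to H^2(X,K)$ is an isomorphism. By 5.1 we get $q(\mathcal L)=0$, so the algebra $\mathcal B$ is defined.

Filter $\mathcal B$ by the ideals $\mathcal B_m=\mathcal I^{m-2}\mathcal L$, $m\ge2$. This presents it as the limit of a tower of central extensions of $\mathcal O_X$, with
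$$\mathcal B_m/\mathcal B_{m+1}=K\otimes S^{m-2}\Omega .$$
Cover $X$ by affine charts $(W_a,x^a)$ and lift the coordinates to $r_1,r_2\in\mathcal B(W_a)$. By 2.4.1 we obtain maps $p_a:\mathcal A^{x^a}\to\mathcal B|_{W_a}$.

By (4), the commutator $[r_1,r_2]$ generates $\mathcal L$. Bracketing with $r_i$ acts on $\mathcal L$ as multiplication by $x_i\otimes1-1\otimes x_i$, and products of two commutators vanish. A Lie word of length at least two in the $e_i$ equals the same word in the $x_i^\sharp$. It follows that $p_a$ preserves the filtrations and induces the surjection $\lambda$ of 2.1 on graded pieces. By completeness $p_a$ is onto, and its kernel $\mathcal J_a$ has graded pieces $U'_m(\Omega)$.

On $W_a\cap W_b$ choose sections $\xi_i$ of $\mathcal A^{x^b}$ with $p_b(\xi_i)=p_a((x_i^a)^\sharp)$. By 2.4.1 the corresponding substitutions satisfy
$$p_b\varphi_{ba}=p_a.\tag{6}$$
Suppose they satisfy the cocycle condition in order $m-1$. By (6), the defect in order $m$ is a $2$-cocycle with values in the subsheaf $\Theta\otimes U'_m(\Omega)$ of $\mathcal G_m$. If this cocycle is a coboundary, we can remove it by changing the $\xi_i$ by sections of $\mathcal J_b$ of degree $\ge m$. This preserves (6), and the corrections converge as $m\to\infty$. It remains to show that
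$$H^2(X,\Theta\otimes U'_m(\Omega))=0\qquad\text{for all }m.$$

By (2), Serre duality and the isomorphism $\Omega\cong K\otimes\Theta$, this group is dual to a sum of groups
$$H^0(X,K^{2-j}\otimes\Theta\otimes S^{a_1}\Theta\otimes\dots\otimes S^{a_j}\Theta),\qquad j\ge2 .$$
By the Clebsch–Gordan rule, each of these bundles is a sum of bundles $S^b\Theta\otimes K^{-c}$ with $b,c\ge0$ and
$$b+2c=2(j-2)+1+\textstyle\sum a_i>0 .$$
They have no sections by (5). So we obtain an $\infty$-atlas, and the $p_a$ glue to a surjection onto $\mathcal B$. ∎

### 6.2. Proof of Theorem 4.4

Let $L$ be acyclic, and put $\mathcal L=L\boxtimes(L^{-1}\otimes K)$ on $X\times X$. Then $\mathcal L$ is acyclic, so the extension (3) exists on $X\times X$. The ideal $\mathcal I$ is acyclic as well, because $H^*(\mathcal O_{X\times X})=\mathbb C=H^*(\mathcal O_\Delta)$. Hence $\mathcal E$ is acyclic.

Let $\{W_a\}$ be the family of *all* nonempty affine open subsets of $X$. For each nonempty finite set $\sigma$ of indices, put $W_\sigma=\bigcap_{a\in\sigma}W_a$. Choose $(A_\sigma,I)$ for $W_\sigma$ as in 5.3. We construct, by induction on $j$, homomorphisms
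$$f_{\tau\sigma}:A_\sigma/I^{j+1}\to A_\tau/I^{j+1}\qquad(\sigma\subset\tau)$$
which are compatible with composition. For $j=1$ we take the restriction maps of $\mathcal B$.

Suppose the maps have been defined modulo $I^j$. By 5.3 each of them lifts modulo $I^{j+1}$. Every lift induces the restriction map on $I^j/I^{j+1}=M^{\otimes j}$. The lifts of $f_{\tau\sigma}$ form a torsor under
$$\operatorname{Hom}(E_\tau,M_\tau^{\otimes j})=\Gamma(W_\tau^{j+1},\mathcal D_j),$$
where $\mathcal D_j$ is the following bundle on $X^{j+1}$, whose factors are numbered $0,\dots,j$:
$$\mathcal D_j=p_{0j}^*\mathcal E^\vee\otimes\bigotimes_{i=1}^jp_{i-1,i}^*\mathcal L\ \cong\ p_{0j}^*\mathcal E\otimes\bigotimes_{i=1}^{j-1}p_i^*K .\tag{7}$$
The isomorphism uses the definition of $\mathcal L$ and $\mathcal E^\vee\otimes\mathcal L\cong\mathcal E$.

The differences $f_{\rho\tau}f_{\tau\sigma}-f_{\rho\sigma}$ form a $2$-cocycle on the poset of finite sets of indices. The cohomology of this poset, with these coefficients, is the Čech cohomology of $\mathcal D_j$ for the family of affine open sets $W_a^{j+1}$. This family *covers* $X^{j+1}$, because every finite subset of $X$ lies in an affine open set. The obstruction therefore lies in $H^2(X^{j+1},\mathcal D_j)$. This group is zero by (7), the Künneth formula and the acyclicity of $\mathcal E$. So the lifts can be corrected, and the induction continues.

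Fix $\sigma$ and write $A=A_\sigma$, $R=A/I$. By (4) the commutators generate $M=I/I^2$, so $I=F^1A+I^N$ for every $N$. Hence
$$A^{[d]}=A/(I^N+F^{d+1}A)$$
is independent of $N\ge d+1$. It is finitely generated, with abelianization $R$.

We check that $A^{[d]}$ is $d$-smooth. By [Kap, 1.4.3] it suffices to lift a map $A^{[d]}\to C$ along a central extension $C'\to C$ with $F^{d+1}C'=0$. The kernel is a module over $C/F^1C$, hence an $R$-bimodule. By 5.3 the map $A\to C$ lifts to $C'$. The lift sends $I$ into a nilpotent ideal, so it factors through $A^{[d]}$.

A morphism between $d$-smooth thickenings of an affine scheme which is the identity on abelianizations is an isomorphism [Kap, 1.2.6, 1.6.1]. So the $f_{\tau\sigma}$ induce open immersions $\operatorname{Spec}A_\tau^{[d]}\to\operatorname{Spec}A_\sigma^{[d]}$. They glue these spaces to a $d$-smooth thickening of $X$, compatibly in $d$.

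Finally, every Enriques surface has an acyclic line bundle [PSP, Proposition 8]. Indeed, if there is a smooth rational curve $Z$, take $\mathcal O(-Z)$. Otherwise take any line bundle of square $-2$. ∎

### 6.3. Proof of Theorem 4.5

By 4.4 and étale pullback, every K3 surface which covers an Enriques surface has an $\infty$-atlas. Fix $n<\infty$. We first show that every K3 surface has an $n$-atlas.

*Step 1: Picard number less than $20$.* Let $\Lambda$ be the K3 lattice. Let $\mathfrak D$ be the period domain, which parametrizes oriented positive $2$-planes in $\Lambda_{\mathbb R}$. We use the Torelli theorems and the surjectivity of the period map [Hu]. Let $G\subset\mathfrak D$ be the set of periods of K3 surfaces which have an analytic $n$-atlas. It is invariant under $O(\Lambda)$.

Verbitsky's classification of orbits ([V1], as corrected in [V2, §2.3]) says the following.

* The orbit of a plane containing no nonzero rational vector is dense in $\mathfrak D$.
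* If a plane contains exactly one rational line $\mathbb Qv$, then the closure of its orbit contains the set of planes through $v$. This is a totally real submanifold of real dimension $\dim_{\mathbb C}\mathfrak D$.

The remaining planes are rational, and they correspond to Picard number $20$.

The K3 cover of a very general Enriques surface corresponds to a very general positive plane in a rational subspace of signature $(2,10)$. Such a plane contains no nonzero rational vector. Hence $G$ is dense.

Take any point of $\mathfrak D$, and let $\mathfrak o$ be its local ring. Consider the Kuranishi family at this point. Holomorphic tensor fields on a K3 surface are parallel for a Ricci-flat metric, whose holonomy is $SU(2)$. So $h^0(\mathcal G_m)$ is constant in the family. So is $h^2(\mathcal G_m)$, by duality, and therefore so is $h^1(\mathcal G_m)$. By Grauert's theorem, Lemma 5.4 applies and gives an $\mathfrak o$-algebra $B_n$.

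An element of the kernel of $\mathfrak o\to B_n$ vanishes on $G$. Since $G$ is dense, this map is injective. Let $\mathfrak o_0\subset\mathfrak o$ be a finitely generated $\mathbb C$-subalgebra containing the coefficients of the equations of $B_n$. Let $B^0$ be the $\mathfrak o_0$-algebra with the same equations. Then $\mathfrak o_0\to B^0$ is injective. By Chevalley's theorem there is a nonzero $f\in\mathfrak o_0$ such that every $\mathbb C$-point of $\mathfrak o_0$ with $f\ne0$ lifts to $B^0$. Hence all nearby periods $s$ with $f(s)\neq0$ belong to $G$.

Thus, near each point of $\mathfrak D$, the closure of $\mathfrak D\setminus G$ lies in the zero set of a nonzero holomorphic function. It therefore contains neither an open set nor a totally real submanifold of maximal dimension. Since it is invariant, $\mathfrak D\setminus G$ consists of rational planes only.

*Step 2: Picard number $20$.* Let $X$ be such a surface. It is projective and defined over a number field [SI].

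Let $Y$ be the Kummer surface of $C\times C$, where $C$ is the elliptic curve $y^2=x^3-x$. It also has Picard number $20$. For nonzero $2$-torsion points $a,b\in C$, the map $(u,v)\mapsto(-u+a,v+b)$ induces a fixed point free involution of $Y$. So $Y$ covers an Enriques surface and has an $n$-atlas.

Choose a number field $k$ over which both surfaces are defined. Spread them out over $\mathfrak o=\mathcal O_k[1/N]$, with $N$ so divisible that 5.4 applies. We obtain finitely generated $\mathfrak o$-algebras $B_n(X)$ and $B_n(Y)$. Since $B_n(Y)\otimes\mathbb Q\ne0$, almost all geometric special fibers of $Y$ have an $n$-atlas.

Suppose that $X$ has no $n$-atlas. Then $B_n(X)\otimes\mathbb Q=0$, so $B_n(X)$ is killed by a positive integer. Thus almost all geometric special fibers of $X$ have no $n$-atlas.

Let $d_X,d_Y<0$ be the discriminants of the two Néron–Severi lattices. There are infinitely many primes $p\equiv-1\pmod{4d_Xd_Y}$. They are inert in both $\mathbb Q(\sqrt{d_X})$ and $\mathbb Q(\sqrt{d_Y})$. For large such $p$, the reductions of $X$ and $Y$ at a place above $p$ are supersingular K3 surfaces of Artin invariant $1$ ([Sh]; [Sc, Lemma 2.1 and Proposition 2.3]). By a theorem of Ogus [Og], there is only one such surface over $\overline{\mathbb F}_p$ up to isomorphism. So one and the same surface both has and does not have an $n$-atlas. This contradiction shows that $X$ has an $n$-atlas.

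*Step 3: passage to the limit.* Let $X$ be any complex K3 surface, and apply 5.4(b) with $S$ a point. By Steps 1 and 2, all the finitely generated $\mathbb C$-algebras $B_1\to B_2\to\cdots$ are nonzero. Their colimit is a nonzero $\mathbb C$-algebra of countable dimension. As $\mathbb C$ is uncountable, it has a homomorphism to $\mathbb C$. This gives a compatible sequence of $n$-atlases, hence an analytic $\infty$-atlas. If $X$ is projective, it has an NC-smooth thickening by 2.4.2. ∎

### 6.4. Proof of Theorem 4.1

We may assume $X$ connected. By compactification and resolution, $X$ is an open subset of a smooth projective surface. Thickenings restrict to open subsets, so we may assume that $X$ is projective. We use the Enriques classification [Be].

If $X$ has Kodaira dimension $-\infty$, it is an iterated blow-up of $\mathbb P^2$ or of some $\mathbb P(E)$ over a curve. Then 5.5 and 2.4.2 apply. They also apply if $X$ is minimal of Kodaira dimension $\ge0$ with $c_2=0$, which includes abelian and bielliptic surfaces. Enriques and K3 surfaces are covered by 4.4 and 4.5.

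In all other cases $X$ has Kodaira dimension $\ge0$ and $K$ is not torsion, so (5) holds by 5.2. Let $H$ be ample. Since $H^2>0$, the polynomial $\chi(tH)$ has degree two, so it has a complex root $t$. Theorem 4.3 with $\alpha=tH$ completes the proof. ∎
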